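\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PSL}{\mathrm{PSL}_2\mathbb C}
\newcommand{\SSS}{\mathbb S^3}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\CN}{\mathcal N}
\newcommand{\D}{\partial}
\newcommand{\co}{\colon\thinspace}

\title{\textbf{Graphs with superrigid complements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Every finite graph without tree components can be placed in the $3$--sphere so that any map from its exterior to any hyperbolic $3$--manifold either has abelian image on $\pi_1$ or is homotopic to an embedding. We also find closed hyperbolic $3$--manifolds with this property in every Heegaard genus at least two.
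\end{abstract}

\bigskip
\noindent
Hyperbolic $3$--manifolds are here complete and orientable, and may have infinite volume or infinitely generated fundamental group. A map is \textit{nonabelian} if its image on $\pi_1$ is. Call a compact orientable $3$--manifold $N$ \textit{superrigid} if every nonabelian map from $N$ to a hyperbolic $3$--manifold is homotopic to an embedding. Nothing is assumed about the degree of the map, its kernel, or its behavior on $\D N$. Call $N$ \textit{excellent} if it contains no essential sphere, disk, annulus or torus.

Kent and Souto \cite{KS} showed that every graph embeds in $\SSS$ so that its exterior has essentially one embedding in $\SSS$. They used this to find submanifolds of $\SSS$ whose interiors are not geometric limits of knot complements, answering a question of Purcell and Souto \cite{PS}. We show that the exterior can be made rigid with respect to all maps into all hyperbolic $3$--manifolds at once.

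\begin{theorem}\label{graphs}
Let $\Theta$ be a nonempty finite graph, no component of which is a tree. Then $\Theta$ has an embedding in $\SSS$ whose exterior $N$ is excellent and superrigid, and such that every embedding $N\to\SSS$ extends to a homeomorphism of $\SSS$.

In any closed orientable $3$--manifold $Y$, the graph $\Theta$ has an embedding with excellent exterior $N$ such that every nonabelian map from $N$ to a hyperbolic $3$--manifold is homotopic to an embedding or extends over $Y$.
\end{theorem}

If the ambient manifold is allowed to change, there are whole semigroups of examples. Let $S$ be a closed orientable surface of genus $g\ge2$. Let $V$ be a handlebody and $W$ a nontrivial compression body, both with exterior boundary $S$. We allow $W$ to be a handlebody, but not to have boundary spheres. For $\varphi$ in the mapping class group $\Mod(S)$, let $N_\varphi=V\cup\varphi W$, where the meridians of $\varphi W$ are the images under $\varphi$ of those of $W$.

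\begin{theorem}\label{words}
Given $V$ and $W$, the group $\Mod(S)$ has a finite generating set $A$ such that $N_\varphi$ is excellent and superrigid for every nonempty positive word $\varphi$ in $A$. If $W$ is a handlebody, these $N_\varphi$ are closed hyperbolic manifolds of Heegaard genus $g$.
\end{theorem}

So in each genus there are closed hyperbolic manifolds $N$ such that every homomorphism from $\pi_1(N)$ to a torsion--free Kleinian group is an isomorphism or has abelian image. The closest earlier results concern manifolds admitting no map of nonzero degree to any other hyperbolic manifold. Reid, Wang and Zhou \cite{RWZ} found a closed hyperbolic example. Boileau and Boyer \cite{BB} found infinitely many by studying the discrete characters of small knot manifolds. Their explicit examples are Dehn fillings of manifolds such as two--bridge knot exteriors and punctured torus bundles, and have small Heegaard genus. Our argument requires no knowledge of the character variety of $N$.

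Superrigidity turns the topological obstruction of \cite{KS} into an algebraic one.

\begin{example}\label{noknot}
There is an excellent submanifold of $\SSS$ with no boundary tori whose fundamental group is not a subgroup of any knot group, nor of the fundamental group of any geometric limit of hyperbolic knot complements.
\end{example}

\begin{example}\label{nolink}
There is a compact hyperbolic $3$--manifold with connected totally geodesic boundary whose fundamental group is not a subgroup of any link group. All of its homomorphisms to hyperbolic link groups have abelian image.
\end{example}

The idea is to carry a representation of $\pi_1(S)$ along the gluing word one letter at a time. In Section \ref{twisting} we find words along which a representation, however large its kernel, must at some moment be nearly faithful. These are assembled into generating sets in Section \ref{longwords}. At such a moment the target contains a long product region, by Section \ref{limits}. In Section \ref{crossing} we show that this region is crossed only once, and Dehn's lemma supplies the embedding. The theorems and examples are deduced in the last section.

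The generating sets come from a compactness argument and are not explicit. We do not know whether a random word in an arbitrary generating set gives a superrigid manifold.

\section{Twisting along meridians}\label{twisting}

Let $\pi=\pi_1(S)$. Fix a handlebody $H$ bounded by $S$, and a finitely generated subgroup $G$ of $\Mod(S)$ containing the Dehn twists about all meridians of $H$. We lift mapping classes to automorphisms of $\pi$ without change of notation.

A representation $\rho\co\pi\to\PSL$ is \textbf{Kleinian} if its image is discrete, torsion--free and nonabelian. It need not be faithful. Given a finite set $F\subset\pi-\{1\}$, we say that $\rho$ is \textbf{$F$--faithful} if its kernel misses $F$. A sequence is \textbf{eventually faithful} if, for each $F$, almost all of its terms are $F$--faithful. A Kleinian representation $\rho$ is \textbf{mobile} if for each $F$ there is a $\psi$ in $G$ such that $\rho\psi$ is $F$--faithful. This depends only on the kernel of $\rho$.

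\begin{proposition}\label{mobile}
A Kleinian representation that fails to kill some meridian of $H$ is mobile. If $G=\Mod(S)$, every Kleinian representation is mobile.
\end{proposition}

Using Dehn twists to produce eventually faithful sequences is an idea going back to Baumslag \cite{Baumslag}; see also \cite{BGSS}. We need three properties of a torsion--free Kleinian group.
\begin{itemize}
\item[(a)] Commuting is an equivalence relation on nontrivial elements.
\item[(b)] If $v\ne1$ commutes with $cvc^{-1}$, then it commutes with $c$.
\item[(c)] If $c_1,\dots,c_r$ are nontrivial, $r\ge1$, and no $c_i$ commutes with $c_{i+1}$, then for any $u$ we have $c_1^k\cdots c_r^k\,u\ne1$ for all large $k$.
\end{itemize}
Indeed, two nontrivial elements have the same fixed set in $\D\HH^3$ if they commute, and disjoint fixed sets otherwise. No element exchanges two points. This gives (a) and (b). Off the fixed set of $c_i$, the maps $c_i^k$ converge locally uniformly to a fixed point of $c_i$. So $c_1^k\cdots c_r^k$ converges to a constant on an open set, which gives (c).

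\begin{proof}[Proof of Proposition \ref{mobile}]
The second statement follows from the first, as every essential simple closed curve is a meridian of some handlebody.

Let $\rho$ be as in the first statement. Take the Zariski closure in $\Hom(\pi,\PSL)$ of the orbit of $\rho$ under all lifts of elements of $G$, and let $X$ be an irreducible component containing $\rho$. Let $K$ be the intersection of the kernels of the members of $X$. If no point of the orbit is $F$--faithful, then irreducibility forces $K$ to meet $F$. So it suffices to show that $K=1$.

Let $L=\pi/K$. Orbit points are dense in $X$, so any finite set of nontrivial elements of $L$ survives under some homomorphism $L\to\rho(\pi)$. Hence $L$ is torsion--free and satisfies (a), (b) and (c). It is nonabelian, as it surjects onto $\rho(\pi)$. The stabilizer of $X$ has finite index, so \textit{every lift of an element of $G$ has a positive power that preserves $K$}. We now compute in $L$.

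Choose $g$ meridians of $H$ that cut $S$ into a connected planar surface $Q$. They normally generate the kernel of $\pi\to\pi_1(H)$, so one of them is nontrivial. Sliding the trivial ones over it, we may assume that all are nontrivial. Let $x_1,\dots,x_{2g}$ be standard boundary generators of $\pi_1(Q)$, with product $1$. A \textbf{block} is the product of a proper nonempty cyclically consecutive run of these generators. Each block is represented by a meridian.

Suppose that $u$ and $v$ are consecutive blocks that are nontrivial and commute, and that the remaining generators, in order, are $z_1,\dots,z_m$ with $m\ge1$. Let $Z$ be the centralizer of $u$, an abelian group. For $l<m$, the twist about $c=vz_1\cdots z_l$ fixes $u$ and conjugates $v$ by $c$. So $u$ commutes with $c^kvc^{-k}$ for some $k>0$, and $c$ lies in $Z$ by (a) and (b). Since $vz_1\cdots z_m=u^{-1}$, all of the $z_l$ lie in $Z$.

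If $u$ and $v$ were single generators, $Z$ would contain every $x_i$. But $\pi$ is generated by the $x_i$ together with elements conjugating one $x_i$ to the inverse of another, and (b) would give $L=Z$. So adjacent generators never commute, and $m=1$ in the previous paragraph. By induction on length, every block of length at most $2g-2$ is therefore nontrivial. So are the others, being inverses of generators. If the generators are divided into three blocks, one has length at least two, and we conclude that
\begin{center}
\textit{no two of three complementary blocks commute.}
\end{center}

The boundary of $Q$ and the curves $x_1\cdots x_i$, for $2\le i\le 2g-2$, form a pants decomposition of $S$. We claim that each pants group injects into $L$. Such a group is freely generated by consecutive blocks $u$ and $v$ whose complement has length at least two. Let $z$ be the generator following $v$, let $c=vz$, and let $T$ be the twist about $c$. Then $c$ commutes with neither $u$ nor $v$. Nontrivial powers of $u$ and $v$ survive in $L$. Up to conjugacy, any other nontrivial element of the pants group is $f=u^{p_1}v^{q_1}\cdots u^{p_r}v^{q_r}$ with nonzero exponents, and
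\[
T^k(f)=u^{p_1}c^kv^{q_1}c^{-k}\cdots u^{p_r}c^kv^{q_r}c^{-k}=c_1^k\cdots c_{2r}^k\,f .
\]
Here the $c_i$ are the conjugates of $c^{\pm1}$ by the successive prefixes of $f$. By (a) and (b), consecutive $c_i$ do not commute. By (c), $T^k(f)\notin K$ for all large $k$, and so $f\notin K$.

Finally, let $T$ be the product of the twists about all of the pants curves, lifted so as to fix one pants group. For $f$ outside that group, the normal form in the corresponding graph of groups gives $T^k(f)=c_1^k\cdots c_r^k\,f$. Now the $c_i$ generate the stabilizers of the consecutive edges of a nontrivial segment in the Bass--Serre tree. Consecutive $c_i$ are noncommuting elements of a conjugate of a pants group, so they do not commute in $L$. Again $f\notin K$.
\end{proof}

The element $\psi$ in the definition of mobility depends on $\rho$. The next lemma shows that the prefixes of one word serve all $\rho$. It is a variant of the escape from subvarieties of Eskin, Mozes and Oh \cite{EMO}.

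\begin{lemma}\label{escape}
Let $A$ generate $G$ as a group, and let $F\subset\pi-\{1\}$ be finite. There is a positive word $w$ in $A$ such that, for every mobile $\rho$, some prefix $u$ of $w$ makes $\rho u$ an $F$--faithful representation.
\end{lemma}
\begin{proof}
Let $Z\subset\Hom(\pi,\PSL)$ be the Zariski closed set of representations that are not $F$--faithful. For a positive word $w$, let $Z_w$ be the set of $\rho$ with $\rho u\in Z$ for all prefixes $u$ of $w$. These sets are closed, so we may choose $w$ with $Z_w$ minimal. Then $Z_{wv}=Z_w$ for every positive word $v$.

Let $Z'$ be the closed set of $\sigma$ with $\sigma v\in Z$ for all positive words $v$, including the empty one. We have just seen that $Z_w\,w\subset Z'$. For $a\in A$ we have $Z'a\subset Z'$. The chain $Z'\supset Z'a\supset Z'a^2\supset\cdots$ stabilizes and $a$ acts bijectively, so $Z'a=Z'$. Thus $Z'$ is a $G$--invariant subset of $Z$, and contains no mobile representation. Neither, then, does $Z_w$.
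\end{proof}

\section{Words that cannot be read backwards}\label{longwords}

A gluing word that doubles back on itself can give rise to a folding map, as in the work of Ohtsuki, Riley and Sakuma \cite{ORS}. One that is lifted from a smaller surface can give rise to a branched covering. We choose our letters to prevent both.

\begin{lemma}\label{theta}
There is a pseudo-Anosov $\theta$ in $G$ such that no homeomorphism of $S$ exchanges its invariant laminations $\theta^+$ and $\theta^-$, and whose flat structure is not pulled back from an orientable surface by an unbranched covering of degree greater than one.
\end{lemma}
\begin{proof}
Let $\alpha$ be a meridian of $H$ that bounds a one--holed torus in $S$. Some pseudo-Anosov map extends over $H$ \cite{FL}, so there is a meridian $\beta$ such that $\alpha$ and $\beta$ fill $S$. Thurston's construction \cite{ThurstonBAMS} gives a flat structure $q$ with a single horizontal cylinder, whose core is $\alpha$, and a single vertical one, whose core is $\beta$. The derivatives of its affine homeomorphisms form a discrete group of isometries of $\HH^2$ \cite{Veech}, in which the twists $T_\alpha$ and $T_\beta$ are parabolics with distinct fixed points. Choose an invariant family of disjoint horoballs at the orbits of these points, and let
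\[
\theta=T_\alpha^{\,p}\,T_\beta^{\,p^2}\,T_\alpha^{\,p^3}\,T_\beta^{\,p^4}.
\]
For large $p$ the derivative of $\theta$ is hyperbolic, and $\theta$ is pseudo-Anosov with flat structure an affine image of $q$. The axis of the derivative stays within a distance independent of $p$ of the broken geodesic spelled by this word. So it crosses horoballs in segments of length $2j\log p+O(1)$, with $j$ running periodically through $1,2,3,4$, and these segments are separated by gaps of length $O(1)$.

By unique ergodicity, a homeomorphism exchanging $\theta^+$ and $\theta^-$ is isotopic to an affine one. Its derivative would reverse the axis and preserve the horoballs. This is impossible for large $p$, as the periodic sequence $1,2,3,4$ is not a shift of its reverse.

If the flat structure of $\theta$ is pulled back by a covering, then so is $q$, and $\alpha$ is the full preimage of the core $\alpha'$ of a cylinder. The one--holed torus bounded by $\alpha$ covers a component of the complement of $\alpha'$, with degree one since its Euler characteristic is $-1$. So $\alpha\to\alpha'$ has degree one, and so does the covering.
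\end{proof}

Let $\cC$ be the curve complex of $S$ and let $o$ be a vertex. The complex $\cC$ is Gromov hyperbolic \cite{MM}, and its boundary is the space of minimal filling laminations. If curves converge to $\lambda\in\D\cC$, then each of their Hausdorff limits contains $\lambda$ \cite{Klarreich,Hamenstadt}.

Let $B$ be a finite generating set of $G$ containing $1$, and let
\[
A_0=\{\theta^m b\,\theta^m : b\in B\}.
\]
The group generated by $A_0$ contains $\theta^mB\theta^{-m}$, so it is $G$. A finite or infinite positive word $\cdots a_0a_1a_2\cdots$ in $A_0$ determines a \textbf{path} in $\cC$, whose vertex at time $t$ is $a_1\cdots a_t(o)$ for $t\ge0$ and $(a_{t+1}\cdots a_0)^{-1}(o)$ for $t<0$.

\begin{lemma}\label{oneway}
If $m$ is large, the following hold.
\begin{enumerate}
\item The paths are uniform quasigeodesics. In particular, a bi-infinite word has a pair $(\lambda^-,\lambda^+)$ of distinct \textbf{endpoints} in $\D\cC$.
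\item If $(\lambda^-,\lambda^+)$ and $(\mu^-,\mu^+)$ are two such pairs, possibly equal, no homeomorphism of $S$ takes $(\mu^-,\mu^+)$ to $(\lambda^+,\lambda^-)$.
\item No such pair is lifted from an orientable surface by an unbranched covering of degree greater than one.
\end{enumerate}
\end{lemma}
\begin{proof}
Pseudo-Anosov maps that share one invariant lamination share both, so Lemma \ref{theta} shows that $b\theta^+\ne\theta^-$ for $b\in B$. Hence the Gromov products of $\theta^{-i}(o)$ and $b\theta^j(o)$ at $o$ are bounded for $i,j\ge0$. Fill in each path to a concatenation of translates of the segment $o,\theta(o),\dots,\theta^{2m}(o)$, joined by bounded jumps. By the local--to--global principle, these concatenations are quasigeodesics once $m$ is large, with constants independent of $m$. This proves (1).

Suppose that (2) fails for arbitrarily large $m$. Then a translate of one filled path follows another backwards, at a distance independent of $m$. A segment of the first passes only boundedly many jumps of the second. So arbitrarily long pieces of the quasi-axis of $\theta$ are carried backwards along that quasi-axis by homeomorphisms. The action of the extended mapping class group on $\cC$ is weakly properly discontinuous, and it follows that a positive power of $\theta$ is conjugate to a negative one \cite[Propositions 6 and 11]{BF}. This contradicts Lemma \ref{theta}.

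Suppose that (3) fails for arbitrarily large $m$. Translate each offending path so that one of its segments is $\theta^{-m}(o),\dots,\theta^m(o)$. As $m$ grows, $\lambda^\pm$ converges to $\theta^\pm$ in $\D\cC$. Give the $\lambda^\pm$ lifted transverse measures. By \cite{Klarreich} and unique ergodicity, these converge after scaling to the invariant measured laminations of $\theta$. So the flat structures they determine \cite{GM} converge to that of $\theta$. Each of them is a pullback. The degrees are bounded, so the quotient surfaces stay in compact parts of finitely many moduli spaces, and the limit is also a pullback. This contradicts Lemma \ref{theta}.
\end{proof}

Fix such an $m$, and an exhaustion $F_1\subset F_2\subset\cdots$ of $\pi-\{1\}$ by finite sets. We define generating sets $A_j$ of $G$ inductively. Take the word given by Lemma \ref{escape} for $A_{j-1}$ and $F_j$, add $j$ letters of $A_{j-1}$ at each end, and call the result $w_j$. Let
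\[
A_j=\{w_j\}\cup\{w_ja : a\in A_{j-1}\}.
\]
This again generates $G$.

A \textbf{word of level $k$} is a nonempty positive word in $A_k$. We always spell it out as $\varphi=a_1\cdots a_n$ in the letters of $A_0$, each with a fixed lift to an automorphism of $\pi$. Given a representation $\rho$ and an integer $0\le t\le n$, let
\[
\rho_t=\rho\, a_1\cdots a_t .
\]
For $j\le k$, the word $\varphi$ is a concatenation of members of $A_j$, each beginning with $w_j$. Let $\ell_j$ be the greatest length of a member of $A_j$. We have arranged the following.
\begin{itemize}
\item[$(*)$] \textit{If $\varphi$ has level $k\ge j$ and $\rho$ is mobile, then every $t$ in $[0,n]$ lies within $\ell_j$ of an integer $s$ in $[j,n-j]$ such that $\rho_s$ is $F_j$--faithful.}
\end{itemize}

\section{Limits of representations that kill curves}\label{limits}

Fix a finite generating set of $\pi$. The \textbf{displacement} of a representation $\sigma$ at $x\in\HH^3$ is the greatest distance by which the image of a generator moves $x$, and $D(\sigma)$ is its infimum over $x$. Displacement is convex in $x$, and is proper when $\sigma$ is Kleinian. So if $\sigma_k$ converges to a Kleinian representation, points at which the $\sigma_k$ have bounded displacement form a bounded sequence.

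A discrete faithful representation $\tau$ of $\pi$ is \textbf{doubly degenerate} if both ends of $\HH^3/\tau(\pi)\cong S\times\RR$ have filling ending laminations. We use two standard facts.

\medskip\noindent
\textbf{Realization} \cite{Thurston,Bouts,CEG}. Let $\tau$ be discrete and faithful, and let $\lambda$ be a minimal filling lamination that is not an ending lamination of $\tau$. Then any geodesic lamination containing $\lambda$ is realized by a pleated surface.

\medskip\noindent
\textbf{Covering Theorem} \cite{Thurston,Canary}. Let $\tau$ be doubly degenerate. A torsion--free Kleinian group containing $\tau(\pi)$ is cocompact or contains it with finite index. Finitely generated subgroups of infinite index in $\tau(\pi)$ are convex cocompact.

\medskip
The next proposition follows the method of Otal's proof of the Double Limit Theorem \cite{Otal}. Similar limits of unfaithful representations appear in \cite{NS,BS}.

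\begin{proposition}\label{limit}
Let $\sigma_k$ be an eventually faithful sequence of Kleinian representations. Suppose that $\sigma_k$ kills simple closed curves $\alpha_k$ and $\beta_k$ that converge to distinct points $\lambda^-$ and $\lambda^+$ of $\D\cC$. After conjugating and passing to a subsequence, $\sigma_k$ converges to a doubly degenerate representation with ending laminations $\lambda^-$ and $\lambda^+$.
\end{proposition}
\begin{proof}
Passing to a subsequence, $D(\sigma_k)$ is bounded or tends to infinity.

In the first case we may assume that $\sigma_k$ converges to an action $\tau$ on $X=\HH^3$. This action is discrete and faithful. For otherwise there is a $\gamma\ne1$ such that $\tau$ takes $\gamma$, and its conjugates by the generators, very close to the identity. By the Margulis Lemma their images under $\sigma_k$ commute for large $k$. So they commute in $\pi$, which is absurd.

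In the second case the actions, rescaled by $1/D(\sigma_k)$, subconverge to an action $\tau$ on an $\RR$--tree $X$ with no global fixed point \cite{Bestvina,Paulin}. If a subgroup fixes an arc, the images under $\sigma_k$ of its commutators move points approximating the middle of the arc by amounts tending to zero. By the Margulis Lemma and eventual faithfulness, these commutators commute in $\pi$, so the subgroup is cyclic. By Skora's theorem \cite{Skora}, the minimal subtree is dual to a measured lamination $\mu$.

Suppose that the conclusion fails. Then one of our two laminations, say $\lambda^+$, is not an ending lamination of $\tau$ in the first case, and is not the support of $\mu$ in the second. Fix a hyperbolic metric on $S$ and pass to a Hausdorff limit $\Lambda$ of the $\beta_k$. It consists of $\lambda^+$ and finitely many leaves asymptotic to $\lambda^+$. There is an equivariant map $\HH^2\to X$ taking the leaves of $\Lambda$ monotonically onto geodesics, and long segments of leaves to uniformly long segments. In the first case this is a pleated surface. In the second it is the projection to the dual tree, since $\mu$ crosses the minimal lamination $\lambda^+$.

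Fix $z\in X$, points $z_k\in\HH^3$ approximating it, and a compact fundamental domain in $\HH^2$. Mark points at intervals of length $T$ along a lift of $\beta_k$, and choose $\gamma_i\in\pi$ carrying the domain over the $i$th point. If $T$ is large, and then $k$ is large, any three consecutive points lie close to a leaf of $\Lambda$, and so
\[
d(\gamma_{i-1}z,\gamma_{i+1}z)\ \ge\ \max\{d(\gamma_{i-1}z,\gamma_iz),\,d(\gamma_iz,\gamma_{i+1}z)\}+10
\]
for all $i$. The elements $\gamma_i^{-1}\gamma_{i\pm1}$ lie in a finite set independent of $k$. So, for large $k$, the points $\sigma_k(\gamma_i)z_k$ satisfy the same inequality in $\HH^3$ with $9$ in place of $10$. Such a sequence of points is unbounded \cite[Lemme 1.1]{Delzant}. But the $\gamma_i$ lie in finitely many cosets of the stabilizer of our lift, which $\sigma_k$ kills. So the sequence takes finitely many values, a contradiction.
\end{proof}

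\begin{lemma}\label{finite}
Let $\Gamma$ be a geometrically finite Kleinian group. An eventually faithful sequence of Kleinian representations $\sigma_k\co\pi\to\Gamma$ with $D(\sigma_k)$ bounded has a faithful term.
\end{lemma}
\begin{proof}
Projection to the convex hull of the limit set does not increase displacement, so the $\sigma_k$ have bounded displacement at points of the hull. These points are not deep in cusps, as the $\sigma_k$ are nonabelian. So they lie in a compact set modulo $\Gamma$, and the $\sigma_k$ fall into finitely many conjugacy classes. A class that occurs infinitely often is faithful.
\end{proof}

\section{Crossing a product region once}\label{crossing}

Let $V$ and $W$ be as in the introduction. A map from $N_\varphi$ to a hyperbolic $3$--manifold induces a representation of $\pi$, and we call the map \textbf{mobile} if this representation is.

\begin{theorem}\label{main}
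If $k$ is large and $\varphi$ is a word of level $k$, then every mobile map from $N_\varphi$ to a hyperbolic $3$--manifold is homotopic to an embedding.
\end{theorem}
\begin{proof}
Suppose not. For a sequence of $k$ tending to infinity we have words $\varphi_k$ of level $k$ and length $n_k$, and mobile maps $N_{\varphi_k}\to M_k=\HH^3/\Gamma_k$ that are not homotopic to embeddings. Let $\rho^k\co\pi\to\Gamma_k$ be the induced representations. We pass to subsequences freely.

Fix complete systems of meridians for $V$ and $W$, and let $\alpha$ and $\beta$ be members of the respective systems. The representation $\rho^k_t$ kills
\begin{equation}\label{killed}
(a_1\cdots a_t)^{-1}(\alpha)\qquad\text{and}\qquad a_{t+1}\cdots a_{n_k}(\beta).
\end{equation}
Suppose that $t_k$ and $n_k-t_k$ tend to infinity. The words $\varphi_k$, centered at $t_k$, subconverge to a bi-infinite word, and the curves \eqref{killed} converge to its endpoints. So Proposition \ref{limit} applies whenever $\rho^k_{t_k}$ is eventually faithful.

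\medskip\noindent
\textit{Step 1. The numbers $D(\rho^k_t)$ are bounded independently of $k$ and $t$.}

There is a $C\ge1$ such that precomposing with a letter of $A_0$, or its inverse, multiplies displacement by at most $C$. Suppose that $D(\rho^k_{t_k})\to\infty$. Apply $(*)$ with $j=j_k$ tending to infinity so slowly that $C^{-\ell_j}D(\rho^k_{t_k})\to\infty$. We obtain times $s_k$, far from both ends, such that $\rho^k_{s_k}$ is eventually faithful and $D(\rho^k_{s_k})\to\infty$. This contradicts Proposition \ref{limit}.

\medskip\noindent
\textit{Step 2. A track in $M_k$.}

Choose points $x^k_t$ at which $\rho^k_t$ has displacement at most a constant $D$. Join consecutive points by geodesics to obtain a path $x^k_s$, $s\in[0,n_k]$. Call its projection $y^k_s$ to $M_k$ the \textbf{track}. By convexity, $\rho^k_t$ has displacement at most $CD$ at $x^k_s$ when $|s-t|\le1$. So the images of the generators under $\rho^k_t$ are represented by geodesic loops of bounded length at $y^k_s$, which vary continuously with $s$.

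A nullhomotopic loop of length $l$ in a hyperbolic manifold contracts within distance $l$ of its basepoint. So there is an $R$, independent of $k$, such that each of the following relations among these loops holds in the $R$--ball about their basepoint:
\begin{itemize}
\item the defining relations of $\pi$;
\item at time $t+1$, those expressing that $\rho^k_{t+1}=\rho^k_t a_{t+1}$;
\item at times $0$ and $n_k$, those saying that the chosen meridians of $V$ and of $W$, respectively, are trivial.
\end{itemize}
Let $J$ be an interval with integer endpoints, and let $U\subset M_k$ contain the $R$--ball about $y^k_s$ for all $s\in J$. The loops then define a \textbf{lift} $\pi\to\pi_1(U)$ of $\rho^k$, well defined up to change of basepoint. Its composition with $a_1\cdots a_t$ takes the generators to the loops at $y^k_t$, for every integer $t\in J$. The lift is compatible with shrinking $J$ and enlarging $U$. It kills the meridians of $V$ if $0\in J$, and those of $\varphi_kW$ if $n_k\in J$.

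\medskip\noindent
\textit{Step 3. A product region.}

By $(*)$ there are times $t_k$, far from both ends, such that $\sigma_k=\rho^k_{t_k}$ is eventually faithful. Conjugate so that $x^k_{t_k}$ is constant. Then $\sigma_k$ converges to a doubly degenerate $\tau$ whose ending laminations are the endpoints $\lambda^\pm$ of a bi-infinite word.

The groups $\Gamma_k$ are uniformly discrete. Indeed, a nontrivial element very close to the identity would commute with its conjugates by the generators of $\sigma_k(\pi)$, and $\sigma_k(\pi)$ would be abelian by (a) and (b). So the $\Gamma_k$ converge geometrically to a torsion--free Kleinian group $\Gamma$ containing $\tau(\pi)$. Let $M=\HH^3/\Gamma$. Let $\iota_k$ be the almost isometric embeddings of larger and larger compact subsets of $M$ in $M_k$.

We show that $\Gamma=\tau(\pi)$. If $M$ were closed, $\iota_k$ would be a homeomorphism and $\sigma_k=(\iota_k)_*\tau$ would be faithful for large $k$, which it is not. By the Covering Theorem, $\tau(\pi)$ has finite index in $\Gamma$, and so $\Gamma$ is a closed surface group. Its orientation subgroup contains $\tau(\pi)$. Ending laminations lift to finite covers, so this subgroup equals $\tau(\pi)$ by Lemma \ref{oneway}(3). If it were a proper subgroup of $\Gamma$, then $M$ would be a twisted line bundle, and the deck transformation of its double cover would exchange $\lambda^-$ and $\lambda^+$. This is excluded by Lemma \ref{oneway}(2).

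So $M=S\times\RR$, and we may assume that the positive end has lamination $\lambda^+$ and that $\Sigma=S\times\{0\}$ contains the basepoint. Let $\Sigma_k=\iota_k(\Sigma)$. A \textbf{visit} is a time at which the track is within $R$ of $\Sigma_k$. For example, $t_k$ is a visit.

\medskip\noindent
\textit{Step 4. Every visit belongs to a positive crossing.}

\begin{claim}
Let $s_k$ be visits and let $u_k=\lfloor s_k\rfloor$. After passing to a subsequence, $u_k$ and $n_k-u_k$ tend to infinity, and the paths $s\mapsto\iota_k^{-1}(y^k_{u_k+s})$ converge on compact sets to a proper path from the negative end of $M$ to the positive end. The loops at time $u_k$ converge to loops defining an isomorphism $\pi\to\pi_1(M)$.
\end{claim}

Conjugating $\rho^k_{u_k}$ within $\Gamma_k$, we may assume that the points $x^k_{s_k}$ are bounded. So $\rho^k_{u_k}$ converges to a homomorphism $\tau'\co\pi\to\Gamma$. The homomorphisms $\sigma_k\tau^{-1}\tau'$ have the same limit and also take values in $\Gamma_k$. By uniform discreteness,
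\begin{equation}\label{factor}
\rho^k_{u_k}=\sigma_k\,\tau^{-1}\tau'\qquad\text{for large }k.
\end{equation}
In particular $\tau'$ is Kleinian.

For each $j$, property $(*)$ gives a time within $\ell_j$ of $u_k$ at which the representation is $F_j$--faithful. Only finitely many words can lead from $u_k$ to that time. So there is an automorphism $\psi_j$ such that, for infinitely many $k$, the representation $\rho^k_{u_k}\psi_j$ is $F_j$--faithful and has displacement at most $D$ somewhere. By \eqref{factor}, $\tau'\psi_j$ is $F_j$--faithful, and in the limit $D(\tau'\psi_j)\le D$.

If $\tau'(\pi)$ had infinite index in $\Gamma$, it would be free and convex cocompact. Lemma \ref{finite} would make some $\tau'\psi_j$ faithful, which is impossible as $\pi$ is not free. A proper subgroup of finite index in $\Gamma$ needs more than $2g$ generators. So $\tau'$ is onto, and it is an isomorphism since $\pi$ is Hopfian.

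Thus $\rho^k_{u_k}$ is eventually faithful. It follows that $u_k$ and $n_k-u_k$ tend to infinity, for otherwise one of the curves \eqref{killed} would be constant along a subsequence. By Proposition \ref{limit}, the ending laminations of $\tau'$ are the endpoints $\mu^\pm$ of the limit word centered at $u_k$. The automorphism $\tau^{-1}\tau'$ is induced by a homeomorphism taking $\{\mu^-,\mu^+\}$ to $\{\lambda^-,\lambda^+\}$. By Lemma \ref{oneway}(2), it takes $\mu^+$ to $\lambda^+$.

For each integer $t$, the points $x^k_{u_k+t}$ are bounded, so the shifted tracks subconverge to a path $y_s$ in $M$. In the marking $\tau'$, the vertex at time $t$ of the path of the limit word is represented by a loop of bounded length through $y_s$, for $|s-t|\le1$. As $t\to\pm\infty$ these simple closed curves converge to $\mu^\pm$, and so the loops exit the corresponding end. This proves the Claim.

\medskip\noindent
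\textit{Step 5. The embedding.}

Apply the Claim to the first visits $s_k$. Choose an integer $T\ge1$ such that the limit path is more than $R+1$ from $\Sigma$ when $|s|\ge T$. Let $P\subset M$ be a compact product neighborhood of $\Sigma$ containing the $(R+1)$--ball about $y_s$ for all $|s|\le T$, and let $P_k=\iota_k(P)$. For large $k$, the lift of $\rho^k$ to $\pi_1(P_k)$ given by $J=[u_k-T,u_k+T]$ is an isomorphism. It is induced by a homeomorphism $S\to\Sigma_k$, which we use to identify these surfaces.

There is no visit in $[0,u_k-T]$, so this interval gives a lift of $\rho^k$ to $M_k-\Sigma_k$ that kills the meridians of $V$. Comparing at time $u_k-T$, we see that this lift is induced by pushing $\Sigma_k$ to its negative side. By Dehn's lemma, the chosen meridians of $V$ bound disjoint disks whose interiors miss $\Sigma_k$ and which leave $\Sigma_k$ on that side. A collar of $\Sigma_k$ together with a neighborhood of these disks is a copy of $V$ with some balls removed. Each boundary sphere bounds a ball in $M_k$, and this ball does not contain $\Sigma_k$ because $\rho^k$ is nontrivial. So $\Sigma_k$ bounds a copy of $V$ on its negative side. In particular, $\Sigma_k$ separates $M_k$.

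Suppose that, for infinitely many $k$, there is a visit after $u_k+T$, and let $s_k'$ be the first. By the choice of $T$, the differences $s_k'-u_k$ tend to infinity. From time $u_k+T$ to time $s_k'$ the track stays on the positive side of $\Sigma_k$. But the Claim, applied to $s_k'$, puts it on the negative side a bounded time before $s_k'$.

So, for large $k$, there is no visit in $[u_k+T,n_k]$. The argument just given for $V$ now produces a copy of $\varphi_kW$ on the positive side of $\Sigma_k$. We have built an embedding $N_{\varphi_k}\to M_k$ that induces $\rho^k$ on $\pi$. Since $\pi$ surjects onto $\pi_1(N_{\varphi_k})$ and $M_k$ is aspherical, this embedding is homotopic to the given map. This is the desired contradiction.
\end{proof}

\section{Superrigid manifolds}\label{final}

It remains to see that our manifolds are excellent. The \textbf{distance} of a Heegaard splitting is the distance in $\cC$ between the two sets of meridians. A splitting of a manifold containing an essential sphere, disk, annulus or torus has distance at most two, as does a splitting of a closed Seifert manifold \cite{CG,Hempel,Scharlemann}.

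The fundamental groups of compression bodies with exterior boundary $S$ are nonabelian and fall into finitely many isomorphism classes. Realize each class once and for all by a geometrically finite Kleinian group. Call a compression body \textbf{mobile} if the resulting representation of $\pi$ is.

\begin{lemma}\label{distance}
Fix curves $\alpha$ and $\beta$ and a number $d$. The following holds for all large $k$. If $V'$ and $W'$ are mobile compression bodies having $\alpha$ and $\beta$, respectively, as meridians, and $\varphi$ is a word of level $k$, then the splitting $V'\cup\varphi W'$ has distance greater than $d$.
\end{lemma}
\begin{proof}
Otherwise, for a sequence of $k$, there are meridians $\delta_k$ of $V'_k$ and $\epsilon_k$ of $\varphi_kW'_k$ at distance at most $d$. Their nearest points on the path of $\varphi_k$ are a bounded distance apart, near time $r_k$ say. Passing to a subsequence, $r_k$ or $n_k-r_k$ tends to infinity.

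In the first case let $\rho^k$ be the representation of $V'_k$. We may assume that its image is independent of $k$. By $(*)$ there are times $t_k$ such that $t_k$ and $r_k-t_k$ tend to infinity and $\rho^k_{t_k}$ is eventually faithful. This representation kills the images of $\alpha$ and $\delta_k$ under $(a_1\cdots a_{t_k})^{-1}$, and these subconverge to the two endpoints of a bi-infinite word. By Proposition \ref{limit}, $D(\rho^k_{t_k})$ is bounded along a subsequence. By Lemma \ref{finite}, some $\rho^k_{t_k}$ is faithful, which is false.

In the second case argue in the same way with the representation of $\varphi_kW'_k$, the curves $\epsilon_k$ and $\varphi_k(\beta)$, and times between $r_k$ and $n_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{words}]
Let $G=\Mod(S)$, and let $A=A_k$ with $k$ large. By Proposition \ref{mobile}, the compression bodies $V$ and $W$ are mobile, as is every nonabelian map from $N_\varphi$ to a hyperbolic manifold. So $N_\varphi$ is superrigid by Theorem \ref{main}. By Lemma \ref{distance} we may assume that the splitting has distance greater than $2g$, and so $N_\varphi$ is excellent. If it is closed, it is hyperbolic by Perelman's Geometrization Theorem, and has Heegaard genus $g$ by \cite{ST}.
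\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
Embed $\Theta$ in $Y$ in any way, and choose a Heegaard splitting $V\cup W$ of its exterior with $V$ a handlebody. After stabilizing, the genus is at least two and some meridian $\alpha$ of $V$ meets some meridian $\beta$ of $W$ exactly once. The union $H$ of $W$ and a regular neighborhood $\CN(\Theta)$ is a handlebody. Let $G$ be the group of mapping classes that extend over $H$. It is finitely generated \cite{Suzuki}. For $\varphi$ in $G$, the manifold $N_\varphi$ is the exterior of $\varphi(\Theta)$ in $V\cup H=Y$.

The meridian $\beta$ of $H$ is not a meridian of $V$. Some meridian of $H$ is not a meridian of $W$, since $\pi_1(W)$ is not free. So $V$ and $W$ are mobile, by Proposition \ref{mobile}. Let $\varphi$ be a word of large level and let $N=N_\varphi$. By Lemma \ref{distance}, $N$ is excellent.

Consider a nonabelian map from $N$ to a hyperbolic manifold. If it kills every meridian of $H$, it factors through $\pi_1(Y)$ on fundamental groups, and so it extends over $Y$. If not, it is mobile, and is homotopic to an embedding by Theorem \ref{main}. When $Y=\SSS$ the first case cannot occur, and $N$ is superrigid.

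Now let $Y=\SSS$, and let $e\co N\to\SSS$ be an embedding. The closure $X$ of $\SSS-e(V)$ is irreducible. Its characteristic compression body \cite{Cobordism} has the form $\varphi W'$, where $\beta$ is a meridian of $W'$. Suppose that $W'$ is mobile. By Lemma \ref{distance}, whose bound on the level does not depend on $W'$, the splitting $V\cup\varphi W'$ has distance greater than two. The boundary of this submanifold of $\SSS$ is then incompressible on both sides, and so it is empty. But $\SSS$ has no splitting of distance greater than two.

So $W'$ is not mobile. By Proposition \ref{mobile}, every meridian of $H=\varphi H$ bounds a disk in $X$, and $e|_S$ extends to a homeomorphism $H\to X$. In an irreducible manifold, disk systems with the same boundary are isotopic. So we may arrange that this homeomorphism agrees with $e$ on $\varphi W$, and $e$ extends to $\SSS$.
\end{proof}

Both examples use the following remark. Let $N$ be excellent, with nonempty boundary whose components have genus at least two. Then $\pi_1(N)$ contains no $\mathbb Z^2$, is not virtually free, and does not split over a trivial or cyclic group. If it is a subgroup of a link group, it is therefore conjugate into a piece of the prime and torus decompositions of the link exterior. This piece is not Seifert fibered, since a subgroup of a product of a free group and $\mathbb Z$ that contains no $\mathbb Z^2$ is free. So the piece is hyperbolic. If $N$ is superrigid, it follows that $N$ \textit{embeds $\pi_1$--injectively in the link complement}.

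\begin{proof}[Example \ref{noknot}]
Apply Theorem \ref{graphs} to a graph $\Theta$ with two components, each of negative Euler characteristic. Choose a meridian on each component of $\D N$. Any embedding of $N$ in a knot complement extends to a homeomorphism of $\SSS$, and the knot misses the image of one component of $\CN(\Theta)$. So one of our two meridians is nullhomotopic in the knot complement. Both are essential in $N$. By the remark, $\pi_1(N)$ is not a subgroup of a knot group.

Suppose that it is a subgroup of $\pi_1(M)$, where $M$ is a geometric limit of hyperbolic knot complements. By superrigidity, $N$ embeds $\pi_1$--injectively in $M$. We finish as in \cite{KS}. Embed a very large neighborhood of $N$ almost isometrically in a knot complement. One of the two meridians contracts there within a distance bounded by its length, and hence within the image of that neighborhood. So it is nullhomotopic in $M$, a contradiction.
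\end{proof}

\begin{proof}[Example \ref{nolink}]
Let $g=3$, and obtain $W$ from $S\times[0,1]$ by attaching a $2$--handle along a nonseparating meridian of $V$. Let $A$ be given by Theorem \ref{words}, and let $\varphi$ be a positive power of a member of $A$ that acts trivially on $H_1(S;\mathbb Z/2)$. Then $N_\varphi$ is excellent with connected boundary of genus two. By Thurston's hyperbolization theorem it has a hyperbolic metric with totally geodesic boundary.

The space $H_1(N_\varphi;\mathbb Z/2)$ has dimension three. For a submanifold of $\SSS$ bounded by a surface of genus two, this dimension is two, by Alexander duality. So $N_\varphi$ does not embed in $\SSS$. Being superrigid, it has no nonabelian map to a hyperbolic link complement. By the remark, its fundamental group lies in no link group.
\end{proof}

\end{document}
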